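# A short proof of the Bramson delay in the non-local Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin, Henderson and Ryzhik showed that the front of $u_t=u_{xx}+u(1-\phi\star u)$ lags behind $2t$ by $\frac32\log t+O(1)$, by a larger multiple of $\log t$, or by a power of $t$, according to the tail of $\phi$. We give a self-contained proof of the whole theorem. It uses only the heat kernel, the weak maximum principle, and one family of explicit barriers for a linear operator.

## 1. Introduction

Consider
$$u_t=u_{xx}+u(1-\phi\star u),\qquad t>0,\ x\in\mathbb R,\qquad u(0,\cdot)=u_0 .$$
Here $\phi$ is an even, bounded, continuous probability density. We assume that, for some $\sigma,A>0$ and $r>1$,
$$\phi\ge\sigma\mathbf 1_{[-\sigma,\sigma]},\qquad \int_R^\infty\phi\le AR^{1-r}\quad (R\ge1).\tag{H}$$
Some statements also require the reverse tail bound
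$$\int_R^\infty\phi\ge A^{-1}R^{1-r}\quad(R\ge1).\tag{L}$$
The initial datum satisfies
$$0\le u_0\le1,\qquad u_0=0\ \text{ on some }[x_0,\infty),\qquad \liminf_{x\to-\infty}u_0(x)>0 .$$
The solution is the usual one: nonnegative, classical for $t>0$, and bounded on bounded time intervals. Put
$$m(t)=2t-\tfrac32\log t,\qquad \beta=\frac{3-r}{1+r},\qquad 
\ell(t)=\begin{cases}\log t,&r=3,\\ t^\beta,&1<r<3.\end{cases}$$

**Theorem** (Bouin–Henderson–Ryzhik [3, Theorem 1.1]). *Assume* (H).

**(a)** *If $r>3$, then*
$$\liminf_{t\to\infty}\ \inf_{x\le m(t)}u(t,x)>0,\qquad \lim_{L\to\infty}\limsup_{t\to\infty}\ \sup_{x\ge m(t)+L}u(t,x)=0 .$$

**(b)** *If $1<r\le3$, there is $S>0$ such that*
$$\liminf_{t\to\infty}\ \inf_{x\le 2t-S\ell(t)}u(t,x)>0 .$$

**(c)** *If $1<r\le3$ and* (L) *holds, there is $s\in(0,S)$, with $s>3/2$ when $r=3$, such that*
$$\lim_{t\to\infty}\ \sup_{x\ge 2t-s\ell(t)}u(t,x)=0 .$$

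*The constants $S$ and $s$ depend only on $r,\sigma,A$.*

For $r=3$, the statement in the arXiv version of [3] does not list (L), but its proof (§2.2 there) uses it. It cannot be dropped: a compactly supported kernel satisfies the tail bound in (H) with both $r=3$ and $r=4$, and then (a) rules out the conclusion of (c).

### Previous work

For the local equation, the $\frac32\log t$ delay is due to Bramson [4]. Hamel, Nolen, Roquejoffre and Ryzhik [5] gave a PDE proof using moving Dirichlet boundaries.

For the non-local equation, Hamel and Ryzhik [6] proved that $u$ is bounded and spreads at speed $2$. Penington [7] used the Feynman–Kac formula to obtain the delay $(\frac32+o(1))\log t$ for $r>3$, and $t^{\beta+o(1)}$ for $r<3$.

To my knowledge, the only previous proof of the full theorem is that of [3]. It uses:

- a local-in-time Harnack inequality, which reduces the lower bounds to a local equation with a time-dependent logarithmic nonlinearity;
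- spectral analysis of several Dirichlet problems in self-similar variables, and an estimate from [5];
- travelling waves for the logarithmic nonlinearity, with the precise tail asymptotics proved in the companion paper [2].

### What is new

The contribution here is the proof, which needs none of these three ingredients and quotes no result on front propagation. We set $V=\phi\star u$ and treat $u$ as a solution of the linear equation
$$\mathcal Lu=0,\qquad \mathcal L=\partial_t-\partial_x^2-1+V .$$
There are four steps.

1. An explicit supersolution gives the upper bound in (a) for every kernel. This implies $V\lesssim (x-m(t))^{1-r}$ ahead of the front.
2. An explicit subsolution, with the same profile formula in all three regimes, bounds $u$ from below along a curve. The curve is at bounded distance from $m(t)$ or from $2t$, which is why no travelling wave is needed.
3. A logistic function carries this bound to the left of the curve. This proves (a) and (b).
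4. Part (b) and (L) bound $V$ from below, and the argument of Step 1 then gives (c).

Several ideas are borrowed. Lemma 2, and the principle that $V$ is small where $u$ is small, come from [6]. Treating $V$ as a potential, controlling it through an upper bound on $u$, and then letting small values grow is the strategy of Penington's probabilistic argument [7]. The feedback from (b) to (c), and the use of a narrowed Gaussian, are in [3]. For local equations, a power times a time-shifted Gaussian is used as a subsolution at $r=3$ in [2], and related barriers with a convergent time factor appear in [1].

## 2. Tools

We make two normalisations.

- If $r>4$, then (H) also holds with $r=4$. So we assume $r\le4$.
- We may take $x_0\ge0$ and replace $u(t,x)$ by $u(t,x+x_0)$. The theorem for the translate implies the theorem for $u$, after an arbitrarily small decrease of $s$. So we assume $x_0=0$.

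The letters $C$ and $\eta$ denote positive constants that may change from line to line and may depend on $u_0$.

**Lemma 1** (maximum principle). *Let $T\ge0$, and let $\Omega$ be either $\{t>T\}$ or the part of it on one side of a continuous curve $x=X(t)$. Let $W\in C(\overline\Omega)\cap C^{1,2}(\Omega)$ be bounded above on bounded time intervals. If $W\le0$ on $\partial\Omega$, and $W_t-W_{xx}\le W$ wherever $W>0$, then $W\le0$.*

*Proof.* Otherwise, for some $T'>T$ and small $\varepsilon>0$, the function $Z=e^{-2t}W-\varepsilon(x^2+2t)$ attains a positive maximum over $\overline\Omega\cap\{t\le T'\}$ at a point of $\Omega$. At that point $0\le Z_t-Z_{xx}\le-e^{-2t}W<0$, a contradiction. ∎

Since $V\ge0$, the differential inequality in Lemma 1 holds whenever $\mathcal LW\le0$.

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Comparison with the heat equation gives
$$u(t+h,\cdot)\le e^h\,G_h\star u(t,\cdot).\tag{1}$$

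**Lemma 2.** *We have $u\le M$ and $V\le M$, where $M=2e/\sigma^2$.*

*Proof.* Note that $\sigma\le1$, since $2\sigma^2\le\int\phi$. Let $v(t,x)=\int_{x-\sigma/2}^{x+\sigma/2}u(t,\xi)\,d\xi$. For $\xi$ in this interval, (H) gives $V(t,\xi)\ge\sigma v(t,x)$. Hence $v_t-v_{xx}\le v(1-\sigma v)$. As $v(0,\cdot)\le\sigma\le1/\sigma$, Lemma 1 gives $v\le1/\sigma$.

Now cut $\mathbb R$ into intervals of length $\sigma$ and use (1):
$$u(t+1,x)\le\frac{2e}\sigma\sum_{j\ge0}G_1(j\sigma)\le\frac e\sigma\Big(2G_1(0)+\frac1\sigma\Big)\le M .$$
For $t\le1$ we have $u\le e\le M$. Finally, $V$ is an average of $u$. ∎

Since $V\le M$, we also have
$$u(t+h,\cdot)\ge e^{-Mh}\,G_h\star u(t,\cdot).\tag{2}$$

From now on write $y=x-2t$. For some $a\ge0$ we have $\eta\mathbf 1_{(-\infty,-a]}\le u_0\le\mathbf 1_{(-\infty,0]}$. So (1) gives
$$u(t,x)\le e^{t-x^2/4t}=e^{-y-y^2/4t}\qquad(x\ge0).\tag{3}$$
Likewise, (2) gives $u(t,x)\ge\eta e^{-Mt}\int_{x+a}^\infty G_t$. Thus, for each fixed $t>0$,
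$$\inf_{x\le b}u(t,x)>0\ \text{ for all }b\in\mathbb R,\qquad u(t,x)\ge e^{-x^2/4t-O(x)}\ \text{ as }x\to+\infty.\tag{4}$$

### The barriers

All our barriers ahead of the front have the form
$$U(t,x)=f(z)\exp\Big(-y-\frac{\theta y^2}{4t}-E(t)\Big),\qquad z=y+d(t),\tag{5}$$
where $\theta>0$ is a constant, $f>0$, and $f,d,E$ are smooth. If $U=e^{-y}w(t,y)$, then $U_t-U_{xx}-U=e^{-y}(w_t-w_{yy})$. Differentiating $w$ gives the identity on which the proof rests:
$$\boxed{\ \frac{\mathcal LU}{U}=V-\frac{f''}{f}+\Big(d'+\frac{\theta y}{t}\Big)\frac{f'}{f}+\frac{\theta}{2t}+\theta(1-\theta)\frac{y^2}{4t^2}-E'.\ }\tag{6}$$

**Lemma 3.** *Let $U$ be as in* (5), *with $\theta\le1$ and $f\ge1$ on $[z_0,\infty)$, where $z_0>0$. Let $T>0$ satisfy $d(T)\le2T$. Suppose that, for $t\ge T$, we have $\mathcal LU\ge0$ on $\{z>z_0\}$ and $U\ge\eta$ on $\{z=z_0\}$. Then*
$$u\le CU\quad\text{for }t\ge T,\ z\ge z_0,\qquad\text{where } C=\max\{e^{E(T)},M/\eta\}.$$

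*Proof.* The inequality holds at $t=T$ by (3), and on $z=z_0$ by Lemma 2. Apply Lemma 1 to $u-CU$. ∎

## 3. Step 1: the upper bound for every kernel

In (5) take
$$f(z)=z-\frac1z,\qquad\theta=1,\qquad d=\tfrac32\log t,\qquad E=\tfrac32\log t+4t^{-1/4},$$
so that $z=x-m(t)$. For $z\ge2$ we have $f\ge1$, $-f''/f\ge z^{-4}$ and $1\le zf'/f\le2$. Since $V\ge0$, $d'\ge0$ and $y=z-d$, identity (6) gives
$$\frac{\mathcal LU}U\ \ge\ z^{-4}+t^{-5/4}-\frac{3\log t}{tz}\ \ge\ \frac1z\Big(t^{-15/16}-\frac{3\log t}t\Big).$$
The second inequality uses $a+b\ge a^{1/4}b^{3/4}$. The right side is nonnegative for $t\ge T_0$, where $T_0\ge3$ is an absolute constant.

On $z=2$ we have $U\to\frac32e^{-2}$ as $t\to\infty$. Lemma 3 therefore gives a constant $C_0$, depending only on $\sigma$, such that
$$u(t,m(t)+z)\le C_0\,ze^{-z}\qquad(t\ge T_0,\ z\ge2).\tag{7}$$
This proves the upper bound in (a).

For $z\ge4$, split $V(t,x)=\int\phi(\xi)u(t,x-\xi)\,d\xi$ at $\xi=z/2$. Use (7) for $\xi\le z/2$, and use (H) and Lemma 2 for $\xi>z/2$:
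$$V(t,m(t)+z)\le C_0\,\tfrac z2\,e^{-z/2}+MA\,(z/2)^{1-r}.$$
For $0<z<4$ we simply use $V\le M$. Hence there is $B=B(r,\sigma,A)>0$ such that
$$V(t,x)\le B^2\,(x-m(t))^{1-r}\qquad(t\ge T_0,\ x>m(t)).\tag{8}$$

## 4. Step 2: a lower bound along a curve

Let $q=(3-r)/2\in[-\frac12,1)$. Throughout this section the profile is
$$f(z)=z\exp\Big(B\int_1^z\xi^{q-1}\,d\xi\Big),\qquad z>0.$$
We have $f(1)=1$ and $0<f(z)\le ze^{Bz}$. So the barriers below vanish continuously at $z=0$ and are bounded on bounded time intervals. Also
$$\frac{zf'}f=1+Bz^q,\qquad \frac{f''}f=B^2z^{1-r}+B(1+q)z^{q-2}\ \ge\ B^2z^{1-r}+\frac B2z^{q-2}.\tag{9}$$
Thus the term $f''/f$ in (6) absorbs the potential bounded in (8).

### The case $r\le3$

Put $\gamma=2/(1+r)$, and note that
$$q\gamma-1=2\gamma-2=(1-r)\gamma=\beta-1.\tag{10}$$
Take
$$\theta=2,\qquad d=0,\qquad E=\Lambda\ell(t).$$
Then $z=y\le x-m(t)$, so $V\le B^2z^{1-r}$ for $t\ge T_0$ and $z>0$. Writing $y=\xi t^\gamma$, we get from (6), (9) and (10)
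$$\frac{\mathcal LU}U\le\frac{3+2By^q}t-\frac{y^2}{2t^2}-\Lambda\ell'
\le t^{\beta-1}\Big(3+2B\xi^q-\frac{\xi^2}2\Big)-\Lambda\ell' .$$
The bracket is bounded above on $\xi>0$, because $0\le q<2$. Moreover, $\ell'$ is a positive multiple of $t^{\beta-1}$. So $\mathcal LU\le0$ for a suitable $\Lambda=\Lambda(r,\sigma,A)\ge1$.

As $x\to\infty$ we have $U(T_0,x)\le e^{-x^2/2T_0+O(x)}$. By (4), $\eta U\le u$ at time $T_0$ for some $\eta>0$. Lemma 1 gives $\eta U\le u$ for all $t\ge T_0$ and $z>0$. At $z=1$ this yields
$$u(t,2t+1)\ge\eta\,e^{-\Lambda\ell(t)}\qquad(t\ge T_0).\tag{11}$$

### The case $r>3$

Now $q<0$. Take
$$\theta=1,\qquad d=\tfrac32\log t,\qquad E=\tfrac32\log t+\frac{4B}q\,t^{q/2},$$
so that $z=x-m(t)$. To order the Gaussian tails at time $T_0$, we compare $U$ with $\tilde u(t,x)=u(t+1,x+2)$. This function solves $\tilde{\mathcal L}\tilde u=0$, where $\tilde{\mathcal L}$ has potential $\tilde V(t,x)=V(t+1,x+2)$. Since $x+2-m(t+1)\ge z$, (8) gives $\tilde V\le B^2z^{1-r}$.

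For $t\ge T_0$ we have $d'\le d/t$, that is, $d'+y/t\le z/t$. So (6) and (9) give, for $z>0$,
$$\frac{\tilde{\mathcal L}U}U\le Bz^q\Big(\frac1t-\frac1{2z^2}\Big)-2Bt^{q/2-1}\le0 .$$
Indeed, the first term is nonpositive if $z^2\le t/2$, and otherwise $z^q\le2t^{q/2}$.

As $x\to\infty$ we have $U(T_0,x)\le e^{-x^2/4T_0+O(x)}$. By (4) at time $T_0+1$, we get $\eta U\le\tilde u$ at time $T_0$ for some $\eta>0$. Lemma 1 gives $\eta U\le\tilde u$ for all $t\ge T_0$ and $z>0$. On $z=1$ we have $U\to e^{-1}$, because $q<0$. Therefore
$$u\big(t,\,m(t-1)+3\big)\ge\eta\qquad(t\ge T_0+1).\tag{12}$$

## 5. Step 3: filling in behind the curve

**Lemma 4.** *There is $\delta=\delta(r,\sigma,A)>0$ such that, for $t\ge1$, $u(t,x)\le\delta$ implies $V(t,x)\le\frac12$.*

*Proof.* Let $\psi=\phi\star G_1$, a probability density bounded by $1$. Its mass outside $[-R,R]$ is at most $\int_{|\xi|>R/2}(\phi+G_1)$. By (H), we can choose $R=R(r,\sigma,A)$ so that this mass is at most $1/(4eM)$. On $[-R,R]$ we have $\psi\le G_1/G_1(R)$. Using (1) and then (2),
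$$V(t,\cdot)\le e\,\psi\star u(t-1,\cdot)\le\frac14+\frac{e}{G_1(R)}\,G_1\star u(t-1,\cdot)\le\frac14+\frac{e^{1+M}}{G_1(R)}\,u(t,\cdot).$$
Take $\delta=\frac14e^{-1-M}G_1(R)$. ∎

**Lemma 5.** *Let $T\ge1$, and let $X,D\in C^1[T,\infty)$ satisfy $X'\le2$ and $D'\ge0$. Suppose that $u(t,X(t))\ge\eta e^{-D(t)}$ for $t\ge T$. Then, for some $C>0$,*
$$u(t,x)\ge\frac{\delta}{1+Ce^{-t/5}+Ce^{D(t)+(x-X(t))/5}}\qquad(t\ge T,\ x\le X(t)).$$

*Proof.* Write the right side as $w=\delta/N$. Then $-N_t\le\frac25N$ and $N_{xx}\le\frac1{25}N$, so
$$\frac{w_t-w_{xx}}w=\frac{N_{xx}-N_t}N-\frac{2N_x^2}{N^2}\le\frac{11}{25}<\frac12 .$$
Let $W=w-u$. Wherever $W>0$ we have $u<\delta$, so $u_t-u_{xx}\ge u/2$ by Lemma 4. Hence $W_t-W_{xx}\le W/2$ at such points.

For large $C$, we have $W\le0$ on $x=X(t)$ by hypothesis, and at $t=T$ by (4). Apply Lemma 1. ∎

**Proof of the lower bound in (a).** By (12), Lemma 5 applies with $D=0$ and $X(t)=m(t-1)+3\ge m(t)$. It gives $u\ge\delta/(1+2C)$ for $t\ge T_0+1$ and $x\le m(t)$. ∎

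**Proof of (b).** By (11), Lemma 5 applies with $D=\Lambda\ell$ and $X(t)=2t+1$. Set $S=6\Lambda\ge6$. For $x\le2t-S\ell(t)$ the denominator is at most $1+Ce^{-t/5}+Ce^{-\Lambda\ell(t)/5}$, which tends to $1$. Thus
$$\liminf_{t\to\infty}\ \inf_{x\le2t-S\ell(t)}u(t,x)\ge\delta .\tag{13}$$
Both $S$ and $\delta$ depend only on $r,\sigma,A$. ∎

## 6. Step 4: proof of (c)

Assume (L) and $r\le3$. Take $d=S\ell(t)$, so that $z=x-2t+S\ell(t)$. By (13), for large $t$ we have $u\ge\delta/2$ on $\{z\le0\}$. Hence, with $\kappa=\delta/(2A)$,
$$V\ge\frac\delta2\int_z^\infty\phi\ \ge\ \kappa z^{1-r}\qquad(z\ge1,\ t\text{ large}).\tag{14}$$
In both cases below we apply Lemma 3 with $z_0=1$ and $T$ large.

### The case $r=3$

Fix $p=p(\kappa)\in(1,2)$ with $p(p-1)\le\kappa/2$, and let $k=1+p/2\in(\frac32,2)$. Take
$$f(z)=z^p,\qquad\theta=1,\qquad E=k\log t.$$
By (6), (14) and the arithmetic–geometric mean inequality, for $z\ge1$ and large $t$,
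$$\frac{\mathcal LU}U\ge\frac\kappa{2z^2}+\frac{p-1}{2t}-\frac{pS\log t}{tz}\ge\frac1z\bigg(\sqrt{\frac{\kappa(p-1)}t}-\frac{pS\log t}t\bigg)\ge0 .$$
On $z=1$ we have $U=t^{S-k}e^{-1+o(1)}\to\infty$. Lemma 3 gives $u\le Ct^{S-k}z^pe^{-z}$ for $z\ge1$ and large $t$.

Fix $s\in(\frac32,k)$. If $x\ge2t-s\log t$, then $z\ge(S-s)\log t$. Since $z^pe^{-z}$ decreases for $z\ge p$,
$$\sup_{x\ge2t-s\log t}u(t,x)\le C(\log t)^p\,t^{s-k}\longrightarrow0 .$$

### The case $r<3$

Define $s$ by $2s=\min\{\frac1{16},\frac\kappa4\}$. Take
$$f=1,\qquad\theta=\tfrac12,\qquad E=2st^\beta.$$
Since $\beta<1$, identity (6) gives
$$\frac{\mathcal LU}U\ge V+\frac{y^2}{16t^2}-2s\,t^{\beta-1}.$$
Let $z\ge1$ and let $t$ be large. There are two possibilities.

- If $y\ge t^\gamma$, then $y^2/(16t^2)\ge t^{\beta-1}/16$ by (10).
- If $y<t^\gamma$, then $z\le2t^\gamma$, because $\beta<\gamma$. So $V\ge\kappa t^{\beta-1}/4$ by (14) and (10).

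In either case $\mathcal LU\ge0$.

On $z=1$ we have $y=1-St^\beta$ and $y^2/t=o(t^\beta)$, so $\log U=(S-2s+o(1))t^\beta\to\infty$. Lemma 3 gives $u\le Ce^{-y-2st^\beta}$ for $z\ge1$ and large $t$. Hence
$$\sup_{x\ge2t-st^\beta}u(t,x)\le Ce^{-st^\beta}\longrightarrow0 .$$

In both cases $s<S$, and $s$ depends only on $r,\sigma,A$. This proves (c) and completes the proof of the theorem. ∎

## References

1. M. Alfaro, T. Giletti, D. Xiao, *The Bramson correction in the Fisher-KPP equation: from delay to advance*, arXiv:2410.07715.
2. E. Bouin, C. Henderson, *The Bramson delay in a Fisher–KPP equation with log-singular nonlinearity*, Nonlinear Anal. 213 (2021), 112508; arXiv:2009.00698.
3. E. Bouin, C. Henderson, L. Ryzhik, *The Bramson delay in the non-local Fisher-KPP equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020), 51–77; arXiv:1710.03628.
4. M. Bramson, *Convergence of solutions of the Kolmogorov equation to travelling waves*, Mem. Amer. Math. Soc. 44 (1983), no. 285.
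5. F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, *A short proof of the logarithmic Bramson correction in Fisher-KPP equations*, Netw. Heterog. Media 8 (2013), 275–289.
6. F. Hamel, L. Ryzhik, *On the nonlocal Fisher-KPP equation: steady states, spreading speed and global bounds*, Nonlinearity 27 (2014), 2735–2753; arXiv:1307.3001.
7. S. Penington, *The spreading speed of solutions of the non-local Fisher–KPP equation*, J. Funct. Anal. 275 (2018), 3259–3302; arXiv:1708.07965.
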